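# 3-adic images of Galois for elliptic curves over $\mathbf Q(\zeta_3)$ and cubic descent on modular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balakrishnan, Betts, Hast, Jha and Müller completed the list of $3$-adic Galois images of non-CM elliptic curves over $\mathbf Q$ by finding the $\mathbf Q(\zeta_3)$-points of one modular curve of genus $3$. We extend the classification to all non-CM elliptic curves defined over $\mathbf Q(\zeta_3)$. Exactly $48$ groups occur, all of level at most $27$. Four of them are exceptional, and together they account for six $j$-invariants.

We use the quadratic Chabauty result of those authors for their curve. All other curves of positive genus are treated by hand, by cubic descent or by a $3$-adic obstruction.

## 1. Introduction

The $p$-adic Galois image of a non-CM elliptic curve over a number field is open in $\mathrm{GL}_2(\mathbf Z_p)$ [Ser72]. Mazur's Program B [Maz77] asks which images occur over a given number field. Over $\mathbf Q$, Rouse and Zureick-Brown [RZB15] settled $p=2$. Rouse, Sutherland and Zureick-Brown [RSZB22], building on [SZ17], reduced the other small primes to a few modular curves. The case $p=3$ was completed by Balakrishnan, Betts, Hast, Jha and Müller [BBHJM25], who showed that exactly $47$ groups occur, of level at most $27$ and index at most $72$. The cases $p=7$ [FL25, APZB26, Ngu26] and $p=11$ [Jas26] have since followed.

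Less is known over larger fields. For quadratic fields, Sutherland [Sut16] has computed many mod $p$ images, and Cerchia and Rakvi [CR25] have listed the modular curves of prime-power level with infinitely many quadratic points. We know of no complete $p$-adic classification over a number field other than $\mathbf Q$.

We give one for $p=3$ over $F=\mathbf Q(\zeta)$, where $\zeta=\zeta_3$. The image then lies in
$$D=\{g\in \mathrm{GL}_2(\mathbf Z_3):\det g\equiv1 \bmod 3\}.$$
The answer cannot be read off from the one over $\mathbf Q$, since complex conjugation no longer constrains the image and new modular curves appear.

**Theorem 1.1.** *Let $E/F$ be a non-CM elliptic curve. Then $\operatorname{im}\rho_{E,3^\infty}$ is conjugate to exactly one of $48$ subgroups of $\mathrm{GL}_2(\mathbf Z_3)$, and all of these occur. They have level at most $27$ and index at most $216$ in $D$. They are the $18$ groups $G$ of Table 1, the $18$ groups $\pm G$, and the $12$ groups of Table 2.*

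To describe the exceptional images, put
$$j_0=2^3\,5^3\,19^{-27}(1-\zeta)^6(2-3\zeta)^{27}(27+13\zeta)^3(54+49\zeta)^3(227+173\zeta)^3,$$
$$j_1=27(2-\zeta)^3,\qquad j_2=27\zeta(9+8\zeta)^3 .$$
The value $j_0$ is taken from [BBHJM25, §3.1]. None of the three is real. Since every CM $j$-invariant has a real conjugate, none of them is CM.

**Theorem 1.2.** *Of the $48$ groups, $44$ occur for infinitely many $j$-invariants. The other four occur precisely as follows.*

| $j(E)$ | image | level | index in $D$ |
|---|---|---|---|
| $j_0,\ \bar j_0$ | $H(1,2,3)$ | 27 | 81 |
| $j_1,\ \bar j_1$ | $\langle\mathbf i\rangle\mathcal G(1+\mathbf i,\mathbf j+\mathbf k)$ | 9 | 54 |
| $j_2,\ \bar j_2$ | $G_*$ or $\pm G_*$ | 27 | 216 or 108 |

Theorems 1.1 and 1.2 of [BBHJM25] determine the $F$-points of two modular curves of $3$-power level. We obtain a statement about all such curves.

**Theorem 1.3.** *Let $G\subseteq D$ be open with $\det G=1+3\mathbf Z_3$, and suppose that $X_G$ has positive genus. Then every point of $X_G(F)$ is a cusp, a CM point, or has one of the six $j$-invariants in Theorem 1.2.*

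For $E/\mathbf Q$, the image over $F$ is the intersection with $D$ of the image over $\mathbf Q$. As the six exceptional values are irrational, Theorems 1.1 and 1.2 contain the bounds $27$ and $72$ of [BBHJM25, Theorem 1.4].

Our one input from machine computation of rational points is [BBHJM25, Theorem 1.1]. Curves with a $3$-isogeny are handled through Frattini quotients, an approach used by Greenberg [Gre12] for larger primes. We determine the relevant Kummer generators from the Tate curve, and reduce the resulting equations to Gauss's descent for the Fermat cubic. Related descents at level $49$ appear in [FL25, APZB26]. For curves with large mod $3$ image we use Elkies's curve of level $9$ [Elk06], and we extend his $3$-adic argument to level $27$. Our results are special to $F$: the descent uses the arithmetic of $\mathbf Z[\zeta]$, and we do not obtain a classification over other quadratic fields.

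In Section 2 we list the groups and set up the descent. In Section 3 we go through the possible mod $3$ images and prove the theorems.

## 2. Cubic descent on modular curves

### 2.1. Notation

- $\lambda=\zeta-\zeta^2=\sqrt{-3}$, and $v$ is the $\lambda$-adic valuation, with $v(3)=2$.
- $F_\infty=\mathbf Q(\mu_{3^\infty})$.
- $\alpha\sim\beta$ means $\alpha/\beta\in\langle\zeta\rangle F^{\times3}$. Thus $\lambda\sim9$, and $\alpha\in F^\times$ is a cube in $F_\infty$ if and only if $\alpha\sim1$.
- A *near-cube* is an element of $\langle\zeta,3\rangle F^{\times 3}$. Equivalently, its valuations away from $\lambda$ are divisible by $3$.
- $U=1+3\mathbf Z_3$ is a group of scalars, so that $D=\mathrm{SL}_2(\mathbf Z_3)\times U$.
- $\ell\colon D\to\mathbf Z_3$ is defined by $\det g=4^{\ell(g)}$.
- $\mathcal G=1+3M_2(\mathbf Z_3)$, and $\Gamma_n$ is the kernel of reduction modulo $3^n$ on $\mathrm{SL}_2(\mathbf Z_3)$.
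- $\mathcal I$ is the pro-$3$ group of invertible matrices $\left(\begin{smallmatrix}a&b\\3c&d\end{smallmatrix}\right)$ with $a\equiv d\equiv1 \bmod 3$. We regard $b$, $c$ and $\eta=(a-d)/3$ as functions on it.
- $\mathcal I^\pm=\{g\in\mathcal I: b\equiv\pm c \bmod 3\}$. We write $I$ and $I^\pm$ for the subgroups of determinant $1$ in $\mathcal I$ and $\mathcal I^\pm$.
- $\delta=\operatorname{diag}(1,-1)$.
- $\mathbf i=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\mathbf j=\left(\begin{smallmatrix}\sqrt{-2}&1\\1&-\sqrt{-2}\end{smallmatrix}\right)$ and $\mathbf k=\mathbf{ij}$. These generate a quaternion group $Q_8\subset\mathrm{SL}_2(\mathbf Z_3)$.
- $\mathcal N$ is the normaliser of $Q_8$ in $\mathrm{SL}_2(\mathbf Z_3)$. It maps isomorphically onto $\mathrm{SL}_2(\mathbf F_3)$.

Congruences with no stated modulus are modulo $3$. A *character* is a continuous homomorphism to $\mathbf Z/3$.

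### 2.2. The groups

Let $G_*$ be the closed group generated by $\left(\begin{smallmatrix}-14&8\\24&-14\end{smallmatrix}\right)$ and all $g\in I$ with $b\equiv 0$ and $b+c\equiv0\bmod 9$.

**Table 1.** Subgroups $G$ of $\mathcal I$.

| conditions on $g\in\mathcal I$ | number | level | $[D:\pm G]$ |
|---|---|---|---|
| none | 1 | 3 | 4 |
| $b\equiv0$ | 1 | 3 | 12 |
| $c\equiv0$; or $b+c\equiv0$ | 2 | 9 | 12 |
| $b\equiv\ell$; or $c\equiv\ell$; or $b+c\equiv\ell$ | 3 | 9 | 12 |
| $b+c\equiv0$ and $\eta\equiv k\ell$, for $k=0,1,2$ | 3 | 9 | 36 |
| $b\equiv0$ and $\eta\equiv k\ell$, for $k=0,1$ | 2 | 9 | 36 |
| $c\equiv0$ and $\eta\equiv k\ell$, for $k=0,1,2$ | 3 | 9 | 36 |
| $c\equiv0$ and $b+c/3\equiv k\ell$, for $k=0,1$ | 2 | 27 | 36 |
| $g\in G_*$ | 1 | 27 | 108 |

Write $\mathcal G(X_1,\dots,X_r)$ for the group of matrices $1+3X$ with $X\bmod 3$ in the span of the $X_i$. For positive integers $n_1,n_2,n_3$, each at most the sum of the other two, put
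$$H(n_1,n_2,n_3)=Q_8\cdot(1+3\mathbf Z_3+3^{n_1}\mathbf Z_3\mathbf i+3^{n_2}\mathbf Z_3\mathbf j+3^{n_3}\mathbf Z_3\mathbf k).$$
Conjugation by $\mathcal N$ and by $1+\mathbf i$ permutes the $n_i$ arbitrarily. Up to conjugacy, $H(1,n,n)$ is the intersection with $D$ of the normaliser of the non-split Cartan subgroup of level $3^n$. Let $\tau$ be a character of $D$ with kernel $H(1,1,1)$, and let $D_1=\{\tau\equiv\ell\}$.

**Table 2.** Groups that are irreducible modulo $3$.

| group | level | index in $D$ |
|---|---|---|
| $D$ | 3 | 1 |
| $D_1$ | 9 | 3 |
| $\mathcal N\mathcal G(1)$ | 9 | 27 |
| $H(1,1,1)$ | 3 | 3 |
| $H(1,1,2)$ | 9 | 9 |
| $H(1,2,2)$ | 9 | 27 |
| $H(1,2,3)$ | 27 | 81 |
| $\langle\mathbf i\rangle\mathcal G$ | 3 | 6 |
| $\langle\mathbf i\rangle\mathcal G(1,\mathbf j,\mathbf k)$ | 9 | 18 |
| $\langle\mathbf i\rangle\mathcal G(1+\mathbf i,\mathbf j,\mathbf k)$ | 9 | 18 |
| $\langle\mathbf i\rangle\mathcal G(1,\mathbf i,\mathbf j+\mathbf k)$ | 9 | 18 |
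| $\langle\mathbf i\rangle\mathcal G(1+\mathbf i,\mathbf j+\mathbf k)$ | 9 | 54 |

### 2.3. Kummer classes and the Tate curve

Let $\mathcal F$ be the field of modular functions of $3$-power level with coefficients in $F_\infty$. Then $\operatorname{Gal}(\mathcal F/F(j))=D/\{\pm1\}$, and this group acts on $F_\infty$ through the determinant [Shi71, Chapter 6]. For $G'\subseteq D$ open with $\det G'=U$, let $X_{G'}/F$ be the curve whose function field is the fixed field of $\pm G'$.

We use bases of Tate modules for which the Weil pairing modulo $3$ equals $\zeta$. Let $K\supseteq F$ and let $E/K$ have $j(E)\ne0,1728$. Its image lies in $\pm G'$ for some such basis if and only if $j(E)$ is the value of $j$ at a point of $X_{G'}(K)$.

Kummer theory identifies the characters of $G'$ with a subgroup $\mathcal K(G')$ of $F(X_{G'})^\times/F(X_{G'})^{\times3}$. The character $\ell \bmod 3$ corresponds to $\zeta^{\pm1}$. A character vanishes on the image of $E$ if and only if its Kummer class takes a cube value at the point defined by $E$.

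**Lemma 2.1.** *Let $f\in\mathcal K(G')$.*

*(a) The order of $f$ is divisible by $3$ at every point that is neither a cusp nor a simple zero of $j$.*

*(b) Let $t$ be a local parameter at a cusp, defined over $F_\infty$, with $j=t^{-w}(1+O(t))$. Then the leading coefficient of $f$ in $t$ is a cube in $F_\infty$.*

*(c) If the cusp and $t$ in (b) are defined over $F$, then $\pm G'$ contains a conjugate of $\operatorname{diag}(4,1)$.*

*Proof.* Away from the cusps, $\mathcal F/F(j)$ ramifies only over $j=0$ and $j=1728$, with inertia of order $3$ and $2$. This gives (a).

For (b), the Tate parameter $q$ has a $w$th root of the form $t(1+O(t))$. The $3$-power torsion of the Tate curve is defined over $\bigcup_nF_\infty((q^{1/3^n}))$. So $f$ is a cube in this field, and its leading coefficient is a cube in $F_\infty$.

For (c), take the automorphism that raises $3$-power roots of unity to the fourth power and fixes a compatible system of roots of $q$ containing this $w$th root. ∎

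### 2.4. The descent

The following is a form of Gauss's descent for the Fermat cubic.

**Lemma 2.2.** *Let $x,y,z\in F^\times$ satisfy $x+y+z=0$, and suppose that $xyz$ is a near-cube. Then $xyz\in9F^{\times3}$ or $y/x\in\{\zeta,\zeta^2\}$.*

*Proof.* Scale $x,y,z$ to be pairwise coprime in $\mathbf Z[\zeta]$. Each is then a near-cube. Note that $u^3\equiv1\bmod 9$ whenever $u\equiv1\bmod\lambda$.

Suppose first that $\lambda\mid xyz$, say $\lambda\mid z$. We show by induction on $v(z)$ that $xyz\in 9F^{\times3}$. After scaling by a unit, $x=u^3$ and $y=-\zeta^nu'^3$ with $u\equiv u'\equiv1\bmod\lambda$. Hence $z\equiv\zeta^n-1\bmod9$.

If $\zeta^n\ne1$, then $z/(\zeta^n-1)$ is a near-cube congruent to $1$ modulo $\lambda^3$, so it is a cube. Modulo cubes, $xyz$ equals $\zeta^n(\zeta^n-1)=\pm\lambda$, which lies in $9F^{\times3}$.

If $\zeta^n=1$, then $v(z)\geq4$. The three numbers $\zeta^i(u'-\zeta^iu)/\lambda$ are coprime and have sum $0$. Their product is $z/\lambda^3$, which equals $xyz$ modulo cubes and has valuation $v(z)-3\geq1$. So the induction applies.

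Now suppose that $\lambda\nmid xyz$. Modulo $9$, the numbers $x,y,z$ are congruent to three sixth roots of unity. The sum of these is divisible by $9$, hence zero, so they are proportional to $1,\zeta,\zeta^2$ in some order. Thus $xyz$ is a cube. Put $p=x+\zeta y+\zeta^2z$ and $p'=x+\zeta^2y+\zeta z$. Then $p^3+p'^3=27xyz$.

If $pp'\ne0$, we obtain three coprime nonzero cubes with sum zero. One of them is divisible by $\lambda$, as one sees modulo $9$. The first part then shows that $9$ is a cube, which is false. So $pp'=0$, and this gives $y/x=\zeta^{\pm1}$. ∎

We will use two further facts without comment.

- Write a coordinate as $x/z$ with $x,z\in\mathbf Z[\zeta]$ coprime. In each application, the binary forms in $x,z$ that occur take pairwise coprime values away from $\lambda$. So if a product of their powers is a near-cube, then so is each form whose exponent is prime to $3$.
- If $\alpha\in\mathbf Q_3(\zeta)$ and $v(\alpha^3-1)\not\equiv0$, then $\alpha\equiv1\bmod\lambda$, and exactly two of the three numbers $\alpha-\zeta^i$ have valuation $1$.

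### 2.5. Some group theory

For a closed subgroup $P\subseteq\mathcal G$, put $W_n=\{X\bmod3:1+3^nX\in P\}$. Cubes and commutators give
$$W_n\subseteq W_{n+1},\qquad [W_m,W_n]\subseteq W_{m+n}.\tag{2.1}$$
If $W_n=M_2(\mathbf F_3)$, then $P\supseteq1+3^nM_2(\mathbf Z_3)$.

Suppose that $\mathbf i$ normalises $P$. By coprime action, the vectors of $W_n$ fixed by $\mathbf i$ lift to the centraliser $C_P(\mathbf i)$, and every element of $\mathbf iP$ is conjugate to an element of $\mathbf i\,C_P(\mathbf i)$. The same holds for $\mathbf j$ and $\mathbf k$.

Goursat's lemma gives the following.

**Lemma 2.3.** *Let $G\subseteq D$ be open with $\det G=U$, and let $S$ be its projection to $\mathrm{SL}_2(\mathbf Z_3)$. If $S$ has no cyclic quotient of order $9$, then either $G=S\times U$, or $G=\{\psi\equiv\ell\}\subset S\times U$ for a nonzero character $\psi$ of $S$.*

Fix a sign and let $\Pi=\left(\begin{smallmatrix}0&1\\\pm3&0\end{smallmatrix}\right)$, so that $\Pi^2=\pm3$ and $\delta\Pi=-\Pi\delta$. Each $g\in I$ has the form $x+y\delta$ with $x=x_0+x_1\Pi$ and $y=y_0+y_1\Pi$, where
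$$x_0=\tfrac{a+d}2,\quad x_1=\tfrac{b\pm c}2,\quad y_0=\tfrac{a-d}2,\quad y_1=\tfrac{-b\pm c}2,\qquad x\bar x-y\bar y=1.$$
The subgroup $I^\pm$ is defined by $y\equiv0\bmod 3$. We have
$$(x+y\delta)(x'+y'\delta)=(xx'+y\bar y')+(xy'+y\bar x')\delta.$$
So $\eta \bmod 3$ and $\xi(g)=x\bmod 9$ are homomorphisms on $I^\pm$. We extend them to $\mathcal I^\pm$ trivially on $U$.

The image of $\xi$ has order $9$. For $I^+$ it is cyclic, generated by $\varepsilon=-2+\Pi$. For $I^-$ it is $(\mathbf Z/3)^2$, because $\omega=(-1+\Pi)/2$ has order $3$. In both cases the pair $(\xi,\eta)$ is surjective. In particular, $I^-$ has at least three independent characters.

For $g\in I$ we have $\operatorname{tr}g-2=3bc-(a-1)(d-1)$. Hence
$$\operatorname{tr}g\equiv2+3bc\bmod9,\qquad\text{and}\qquad \operatorname{tr}g\equiv2+9\eta^2\bmod27\ \text{ if } b\equiv c\equiv0.\tag{2.2}$$
In particular, every element of order $3$ in $I$ lies in $I^-$.

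## 3. On $3$-adic Galois images over $\mathbf Q(\zeta_3)$

Let $E/F$ be a non-CM elliptic curve with $3$-adic image $G$, and let $S$ be the projection of $G$ to $\mathrm{SL}_2(\mathbf Z_3)$. The group $G$ is open and $\det G=U$. Either $E$ has a $3$-isogeny over $F$, or the mod $3$ image is $\mathrm{SL}_2(\mathbf F_3)$, $Q_8$, or cyclic of order $4$.

When $G\subseteq G'$, a *relation* is a class in $\mathcal K(G')$ whose value at $E$ is a cube. The relations form a group that does not contain $\zeta$. If $G'$ is pro-$3$, then $G=G'$ if and only if there is no nontrivial relation.

### 3.1. Curves with a $3$-isogeny

Suppose that $E$ has a $3$-isogeny. After a quadratic twist, $E$ is $y^2+a_1xy+a_3y=x^3$ and $G\subseteq\mathcal I$. In §§3.1–3.4 we prove the following.

**Proposition 3.1.** *The group $G$ is conjugate to a group in Table 1. It is conjugate to $G_*$ if and only if $j(E)\in\{j_2,\bar j_2\}$.*

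Put $A=27a_3/a_1^3$ and $B=1-A$. Then $A$ is a coordinate on $X_{\mathcal I}$, and
$$j=\frac{27(9-8A)^3}{A^3B}.$$
By Lemma 2.1, with $t=A/27$, we have $\mathcal K(\mathcal I)\subseteq\langle\zeta,A,B\rangle$. Equality holds because $b,c,\ell$ are independent characters.

The curve $X_{H(1,1,1)}$ is given by $\gamma^3=j$ [Zyw15, Theorem 1.2]. As $\mathcal I\cap H(1,1,1)=\{b\equiv0\}$, the character $b$ corresponds to $B^{\pm1}$. Passing to $E/\langle(0,0)\rangle$ exchanges $b$ and $c$. It also exchanges the two cusps and fixes $A=\infty$, so it exchanges $A$ and $B$. Thus $c$ corresponds to $A^{\pm1}$. The character $b+c$ kills the elements of order $3$, so it is unramified at $A=\infty$ and corresponds to $(A/B)^{\pm1}$. Finally, $b-c$ corresponds to $(AB)^{\pm1}$.

If $AB\sim1$ at $E$, then Lemma 2.2 applied to $(A,B,-1)$ gives
$$\{A,B\}=\{-\zeta,-\zeta^2\}.\tag{3.1}$$
In this case $j(E)\in\{j_2,\bar j_2\}$, and we treat it in §3.4.

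Otherwise the group of relations has order at most $3$. If it is trivial, then $G=\mathcal I$. If not, one of the congruences $b\equiv k\ell$, $c\equiv k\ell$, $b+c\equiv k\ell$ holds on $G$.

Suppose that $k\not\equiv0$. Then no nonzero character of $I$ vanishes on $S$, so $S=I$. The group $I$ is generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$, whose cubes are commutators with diagonal elements. So Lemma 2.3 applies, and $G$ is the whole group defined by the congruence. Conjugation by $\delta$ lets us take $k=1$.

It remains to treat $k=0$.

### 3.2. The cases $b\equiv0$ and $c\equiv0$

The subgroup $\{b\equiv0\}$ is $\mathcal G$. The curve $X_{\mathcal G}$ has a coordinate $\mu$ with $B=\mu^{-3}$, and
$$j=\frac{27\mu^3(\mu^3+8)^3}{(\mu^3-1)^3}.$$
Its cusps are $\infty,1,\zeta,\zeta^2$. Lemma 2.1, with $t=1/(3\mu)$, and a count of characters give
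$$\mathcal K(\mathcal G)=\langle\zeta,g_0,g_1,g_2\rangle,\qquad g_i=3(\mu-\zeta^i).$$
The *weight* of a class is the number of cusps at which its order is prime to $3$.

Suppose that $G\subseteq\mathcal G$. Then $B$ is a cube at $E$, so (3.1) fails.

*There is no relation of weight $3$.* Changes of basis permute the cusps transitively, so we may assume that the relation gives $\mu^3-1\sim1$. Then $AB\sim1$, which implies (3.1).

*There is no relation of weight $4$.* Such a relation gives $g_0g_1g_2g_i\sim1$ for some $i$. It forces $\mu^3-1$, and hence $AB$, to be a near-cube. Lemma 2.2 then gives $v(\mu^3-1)\equiv1$. So the valuations of $g_0,g_1,g_2$ are $0,0,1$ modulo $3$, in some order. Therefore $v(g_0g_1g_2g_i)\not\equiv0$, a contradiction.

Two independent classes of weight $2$ generate a class of weight $3$ or $4$. So either $G=\mathcal G$, or the relations are generated by one class of weight $2$.

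In the second case the character kills the inertia at two cusps. After a change of basis, it kills $1+3e$ and $1+3f$, where $e,f$ are the off-diagonal elementary matrices. Hence $W_1$ is a hyperplane $\eta\equiv k\ell$. This hyperplane contains $e$ and $f$ but not $[e,f]=\delta$, so $W_2=M_2(\mathbf F_3)$ by (2.1). Thus
$$G=\{b\equiv0,\ \eta\equiv k\ell\}.$$
Exchanging the basis vectors negates $k$, so we may take $k\in\{0,1\}$.

Now suppose that $c\equiv0$ on $G$. Then $E$ is $3$-isogenous to a curve with image in $\mathcal G$. So $G$ comes from one of the three groups just found by passing to one of the four sublattices of index $3$. For the basis $(3e_1,e_2)$, the matrix $\left(\begin{smallmatrix}a&3b'\\3c'&d\end{smallmatrix}\right)$ becomes $\left(\begin{smallmatrix}a&b'\\9c'&d\end{smallmatrix}\right)$. The group $\mathcal G$ therefore gives $\{c\equiv0\}$.

For the other two groups, the condition on $1+3X$ is $\operatorname{tr}(X\delta)\equiv k\ell$. The two sublattices attached to eigenlines of $\delta$ give $\{c\equiv0,\ \eta\equiv\pm k\ell\}$. For the remaining two sublattices, choose a basis in which $\delta$ becomes $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. They give $\{c\equiv0,\ b+c/3\equiv k\ell\}$. All these groups are in Table 1.

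### 3.3. The case $b+c\equiv0$

The curve $X_{\mathcal I^-}$ has a coordinate $s$ with $s^3=A/B$, and
$$j=\frac{27(s^3+9)^3(s^3+1)}{s^9}.\tag{3.2}$$
By Lemma 2.1(a), a class in $\mathcal K(\mathcal I^-)$ has the form $\kappa s^m\prod_i(1+\zeta^is)^{m_i}$. Put $M=\sum m_i$. Lemma 2.1(b), with $t=s/3$ and with $t=1/(3s)$, gives $3^m\kappa\sim1\sim3^{-m-M}\kappa$. So $m\equiv M$ and $\kappa\sim9^M$. Since $I^-$ has at least three independent characters, we get
$$\mathcal K(\mathcal I^-)=\langle\zeta,f_0,f_1,f_2\rangle,\qquad f_i=9s(1+\zeta^is).\tag{3.3}$$

A character of $I^-$ that kills all elements of order $3$ has all $m_i\equiv0$, so it is zero. Hence $I^-$ is generated by elements of order $3$, and Lemma 2.3 applies to it.

By (2.2), $\eta$ kills the unipotent elements of $I^-$, so its class has $M\equiv0$. It also kills $\omega$, so its exponents $m_i$ are not all equal. After multiplying $s$ by a power of $\zeta$, we conclude that $\eta$ corresponds to $(\zeta^nf_1/f_2)^{\pm1}$ for some $n$. The substitution $s\mapsto\zeta s$ is induced by an element of $I$, and it permutes the $f_i$ cyclically up to powers of $\zeta$.

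**Lemma 3.2.** *If $G\subseteq\mathcal I^-$, then the relations in $\mathcal K(\mathcal I^-)$ are trivial or are generated by one class $\zeta^nf_i/f_{i+1}$.*

*Proof.* Suppose that $\prod f_i^{m_i}\sim1$ at $E$.

Assume first that $M\not\equiv0$. Then $s$ is a near-cube, and so is $1+\zeta^is$ whenever $m_i\not\equiv0$. For each such $i$, apply Lemma 2.2 to $(\zeta^is,\,1,\,-1-\zeta^is)$. The alternative $s^3=1$ gives $j=54000$, which is CM. So $v(f_i)\equiv v(81)\equiv2$, and the product has valuation $2M\not\equiv0$. This is a contradiction.

Assume next that $m_0\equiv m_1\equiv m_2\not\equiv0$. Then $1+s^3\sim1$, and Lemma 2.2 gives $s^3=\zeta^{\pm1}$, which is impossible in $F$.

So the exponent vectors of the relations form a subspace of the plane $M\equiv0$ that does not contain $(1,1,1)$. The lemma follows. ∎

Put $J_k=\{g\in\mathcal I^-:\eta\equiv k\ell\}$. Up to conjugacy, either $G=\mathcal I^-$ or $G\subseteq J_k$. If $k\not\equiv0$, then $S=I^-$ by Lemma 3.2, and $G=J_k$ by Lemma 2.3. One case remains.

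**Lemma 3.3.** *If $G\subseteq J_0$, then $G=J_0$.*

*Proof.* *The curve.* The curve $X_{J_0}$ is $r^3=\zeta^n(1+\zeta s)/(1+\zeta^2s)$ for some $n$. Its cusps lie at $r^3=\zeta^n$ and $r^3=\zeta^{n-1}$.

If one of them were $F$-rational, then Lemma 2.1(c) and the inclusion $U\subset J_0$ would give an element of $J_0\cap I$ with trace $-5/2=2-9/2$. This contradicts (2.2). So $n=2$, and
$$r^3-\zeta=\frac{-\lambda}{1+\zeta^2s},\qquad r^3-\zeta^2=\frac{(1-\zeta)s}{1+\zeta^2s}.$$
The simple zeros of $j$ are at $r^3=-1$. The points $r=0,\infty$ have $j=0$, and the points with $r^3=1$ have $j=54000$. So $E$ gives none of these points.

*The Kummer classes.* By Lemma 2.1(a), a class in $\mathcal K(J_0)$ has the form
$$f=\kappa\,(r^3-\zeta)^{n_1}(r^3-\zeta^2)^{n_2}\,u(r),\qquad u(r)=\prod_i(r+\zeta^i)^{m_i},\qquad \sum m_i\equiv0.$$
Let $\theta^3=\zeta$. Apply Lemma 2.1(b) at $r=\theta^{-1}$ with $t=s/3$, and at $r=\theta$ with $t=1/(3s)$. Since $3\lambda\sim1$, we find that
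$$\kappa\lambda^{n_1}u(\theta^{-1})\quad\text{and}\quad\kappa\lambda^{n_2}u(\theta)\quad\text{are cubes in }F_\infty.\tag{3.4}$$
Put $w_i=1+\theta\zeta^i$. Up to roots of unity, $u(\theta)u(\theta^{-1})=\prod_i w_i^{m_i+m_{-i}}$. All these exponents are congruent to $2m_0$, and $w_0w_1w_2=-\zeta^2$. So $u(\theta)u(\theta^{-1})$ is a cube in $F_\infty$, and (3.4) gives
$$\kappa\sim\lambda^{n_1+n_2}.$$

Suppose now that $f$ is a nontrivial relation.

*Case 1: $(n_1,n_2)\not\equiv(0,0)$.* Then $r^3-\zeta^i$ is a near-cube for $i=1$ or $i=2$. Apply Lemma 2.2 to $(r^3,\,-\zeta^i,\,\zeta^i-r^3)$. Since $r^3\neq-1$ and $\zeta$ is not a cube, we get $v(r^3-\zeta^i)\equiv1$. This forces $r\equiv1\bmod\lambda$. So $v(r^3-\zeta)=v(r^3-\zeta^2)=1$ and $v(u(r))=0$.

It follows that $0\equiv v(f)\equiv2(n_1+n_2)$. Both exponents are therefore prime to $3$, and both $r^3-\zeta$ and $r^3-\zeta^2$ are near-cubes. The triple $(r^3-\zeta,\ \zeta^2-r^3,\ \lambda)$ has sum $0$, and its product has valuation $3$. Lemma 2.2 gives $r^3-\zeta=\lambda\zeta^{\pm1}$, that is, $r^3\in\{1,-2\}$. Both values are impossible.

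*Case 2: $n_1\equiv n_2\equiv0$.* Then $\kappa\sim1$, and $u(\theta)$ is a cube in $F_\infty$ by (3.4). Put $\pi_i=1-\theta\zeta^i$. Up to roots of unity, $w_i=\pi_{i-1}/\pi_i$. So, modulo cubes in $F_\infty$, we have
$$w_i/w_{i+1}=\pi_0\pi_1\pi_2=1-\zeta.$$
This is not a cube in $F_\infty$. If the $m_i$ were not all congruent, then $u(\theta)$ would be $(w_i/w_{i+1})^{\pm1}$ modulo cubes, for some $i$. So they are all congruent.

They are nonzero, since $\zeta$ is not a relation. Hence $r^3+1\sim1$ at $E$, and Lemma 2.2 gives $r^3=\zeta^{\pm1}$. This is again impossible. ∎

### 3.4. The exceptional isogeny class

The curves satisfying (3.1) are
$$E_*\colon\ y^2+3xy-\zeta y=x^3$$
and its Galois conjugate $\bar E_*$. They are $3$-isogenous. Being Galois conjugate, they have the same image $G$. The curve $E_*$ has $j$-invariant $j_2$ and discriminant $27\zeta^2$. We need three traces of Frobenius.

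- At the prime $2$, the reduction has points of order $2$ and $3$. So it has $6$ points over $\mathbf F_4$, and the trace is $-1$.
- At the prime $(\zeta-2)$, the reduction is $(2y+3x-2)^2=4x^3+(3x-2)^2$ over $\mathbf F_7$. Its affine points have $x=0,5,6$, and it has $6$ points in all. The trace is $2$.
- At a prime above $19$, the number $B=-\zeta^2$ is a cube, so the $3$-torsion is rational. The number of points is therefore $18$ or $27$. If it were $27$, then $(\mathrm{Frob}-1)/3$ would generate $\mathbf Z[\zeta]$ and the reduction would have $j=0$. But $j_2$ has norm $3^6\,73^3$. So the trace is $2$.

**Lemma 3.4.** *The image $G$ of $E_*$ is conjugate to $G_*$.*

*Proof.* Since $AB=1$ and $A\sim1$ is not a cube, we have $G\subseteq\mathcal I^+$, and $b\equiv c\equiv\pm\ell$ on $G$. We use §2.5 with $\Pi^2=3$. For $g\in\mathcal I^+$, the identity $x\bar x-y\bar y=1$ gives
$$w(g):=\frac{(\operatorname{tr}g)^2}{4\det g}-1\equiv3x_1^2+9\eta^2\bmod27.\tag{3.5}$$
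Here $x_1$ is computed from the component of $g$ in $I^+$.

Choose $g_1\in G$ with $\ell(g_1)=1$. Frobenius at $19$ has $\ell\equiv0$ and $w=-18/19$, so it has $\eta\not\equiv0$ by (3.5). Multiplying it by a power of $g_1^3$ gives an element $h\in G\cap I$ with $b\equiv c\equiv0$ and $\eta\not\equiv0$.

Filter $I$ by $I_n=I\cap(1+\Pi^n\mathfrak A)$, where $\mathfrak A=\mathbf Z_3[\Pi]+\mathbf Z_3[\Pi]\delta$. The quotient $I_n/I_{n+1}$ is spanned by $\Pi^n\delta$ for even $n$, and by $\Pi^n$ and $\Pi^n\delta$ for odd $n$. For $n\ge2$, cubing multiplies leading terms by $\Pi^2$.

Up to sign, $h$ has leading term $\Pi^2\delta$, and the $I$-component of $g_1$ has leading term $\Pi$. We have
$$[\Pi,\Pi^n\delta]=2\Pi^{n+1}\delta,\qquad[\Pi^2\delta,\Pi^3\delta]=-2\Pi^5.$$
So the commutator subgroup of $G$ contains elements with leading terms $\Pi^n\delta$ for all $n\ge3$ and $\Pi^n$ for all odd $n\geq5$. These generate the kernel of $(\xi,\eta)$ on $I^+$.

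The extension $F(E_*[3^\infty])/F$ is pro-$3$ and unramified outside $\lambda$. Its cyclic cubic subfields come from near-cubes, so $G$ is generated by two elements. Hence the image of $G\cap I$ under $(\xi,\eta)$ is cyclic. As $b\equiv0$ on $G\cap I$, this image has order $3$ and is generated by the image of $h$.

Conjugating $h$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ preserves $\eta(h)$ and adds $(d-a)/2$ to $x_1$ modulo $9$. So we may assume that $\xi(h)=1$. Then $G\cap I=\ker\xi$, and
$$G=\{g\in\mathcal I^+:\xi(g)=\varepsilon^{n\ell(g)}\}$$
for some $n\in(\mathbf Z/9)^\times$. After conjugation by $\delta$, we have $n\in\{1,2,4\}$.

For $\xi=\varepsilon^{\pm1},\varepsilon^{\pm2},\varepsilon^{\pm4}$, the quantity $3x_1^2$ is respectively $3,21,12$ modulo $27$. The Frobenius elements at $2$ and at $7$ have $\ell\equiv1$ and $\ell\equiv-1$ modulo $9$. They have $w\equiv21$ and $w\equiv3$ modulo $27$. By (3.5), only $n=2$ allows both values. Finally, $-2\varepsilon^2=\left(\begin{smallmatrix}-14&8\\24&-14\end{smallmatrix}\right)$ has determinant $4$, so $G=G_*$. ∎

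This completes the proof of Proposition 3.1. The same curve will appear as a modular curve in §3.7, where we need its rational points.

**Lemma 3.5.** *The groups $E_*(F)$ and $\bar E_*(F)$ have order $3$.*

*Proof.* Let $T=(0,0)$. Let $\phi\colon E_*\to\bar E_*$ be the isogeny with kernel $\langle T\rangle$. By §3.1, the kernel of $\hat\phi$ is generated by the point $(0,0)$ of $\bar E_*$.

The function $y$ induces an injection $E_*(F)/\hat\phi\bar E_*(F)\to F^\times/F^{\times3}$. The equation $y(y+3x-\zeta)=x^3$ shows that all valuations of a nonzero $y$ are divisible by $3$. So the image lies in $\langle\zeta\rangle$, and it is generated by $-T=(0,\zeta)$. The same argument applies to $\bar E_*$. Combining the two gives $E_*(F)=\langle T\rangle+3E_*(F)$, so the rank is $0$.

The point counts above show that $\#E_*(F)$ divides $6$. The change of variables in §3.7 identifies the points of order $2$ with the roots of $t^3+9t-18$. This cubic is irreducible over $\mathbf Q$, and hence over $F$. ∎

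### 3.5. A local obstruction

Elkies [Elk06, §2] showed that the modular curve of $\mathcal N\mathcal G(1)$ is the projective line, with
$$j=\pm\frac{3^7(x^2-1)^3(x^6+3x^5+6x^4+x^3-3x^2+12x+16)^3\,\bigl(3(x+1)^3-(x+2)^3\bigr)}{(x^3-3x-1)^9}.\tag{3.6}$$
The sign plays no role here. Part (a) below is his argument over $\mathbf Q_3$. The curve in part (b) was shown to have no $\mathbf Q_3$-points in [RSZB22], by computing a canonical model of genus $43$.

**Proposition 3.6.** *Let $K=\mathbf Q_3(\zeta)$. Let $E'/K$ be an elliptic curve with $j(E')\neq0,1728$ whose image lies in $\mathcal N\mathcal G(1)=\mathcal N\Gamma_2U$. Then:*

*(a) $v(j(E'))\not\equiv0\bmod 3$;*

*(b) the image does not lie in $\mathcal N\Gamma_3U$.*

*Proof.* (a) The terms $3(x+1)^3$ and $(x+2)^3$ have valuations congruent to $2$ and $0$. So (3.6) gives $v(j)\equiv14+2$ or $14+0$. The same holds at $x=\infty$.

(b) Suppose that the image lies in $\mathcal N\Gamma_3U$, and project it to $\mathcal N/\{\pm1\}\cong A_4$. By (a), the extension $K(j^{1/3})/K$ is ramified. So wild inertia has image of order $3$, and this image is normal in the image of Galois. A subgroup of order $3$ in $A_4$ is its own normaliser. Hence the image of Galois lies in $\pm\langle\omega'\rangle\Gamma_3U$ for some $\omega'$ of order $3$.

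All subgroups of order $3$ in $\mathrm{SL}_2(\mathbf Z_3)$ are conjugate. Indeed, a rank one lattice over $\mathbf Z_3[\zeta]$ is free, and the normaliser of $\langle\omega'\rangle$ in $\mathrm{GL}_2(\mathbf Z_3)$ has surjective determinant. So we may assume that $\omega'\in I^-$, and $E'$ gives a point $s\in K$ of $X_{\mathcal I^-}$. For the same reason, $\langle\omega'\rangle$ is an inertia group above $j=0$. It lies above one of the three points $s=-\zeta^{-i}$.

Two of the classes $f_i$ in (3.3) are unramified at that point, so their characters kill $\omega'$. They also kill $\Gamma_3$, which is generated by cubes of elements of $\Gamma_2\subset I^-$. On the image of Galois they are therefore multiples of $\ell$. So two of the three values $f_i(s)$ lie in $\langle\zeta\rangle K^{\times3}$, and these have valuation divisible by $3$.

On the other hand, (a) and (3.2) give $v(s^3+1)\not\equiv0$. So $s$ is a unit, and two of the three numbers $1+\zeta^is$ have valuation $1$. The corresponding two values $f_i(s)$ have valuation $5$. This is a contradiction. ∎

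### 3.6. Mod $3$ image $\mathrm{SL}_2(\mathbf F_3)$ or $Q_8$

In these cases we may conjugate so that $Q_8\subset G$.

**Proposition 3.7.** *If the mod $3$ image is $\mathrm{SL}_2(\mathbf F_3)$, then $G$ is conjugate to $D$, $D_1$ or $\mathcal N\mathcal G(1)$.*

*Proof.* The Frattini argument gives $S=\mathcal N\cdot(S\cap\Gamma_1)$. The $\mathcal N$-module $\mathfrak{sl}_2(\mathbf F_3)$ is irreducible, so $S\cap\Gamma_1=\Gamma_m$ for some $m$, by (2.1). Proposition 3.6(b) gives $m\le2$.

The abelianisation of $S$ is $\mathbf Z/3$, and the quotient map is $\tau$. By Lemma 2.3, either $G=S\times U$, or $G$ is the subgroup $\tau\equiv\pm\ell$. In the second case $j(E)\sim1$, so $m=1$ by Proposition 3.6(a). Conjugation by $1+\mathbf i$ changes the sign of $\tau$. ∎

For the next case we need the main computation of [BBHJM25].

**Theorem 3.8** ([BBHJM25, Theorem 1.1 and §3.1]). *There is a subgroup $H\subset D$ that contains, with index $3$, the intersection with $D$ of the normaliser of the non-split Cartan subgroup of level $27$, and has the following property. The base change to $F$ of the $\mathbf Q$-scheme $X_H$ has two components, conjugate under $\operatorname{Gal}(F/\mathbf Q)$. One of them has exactly $13$ points over $F$. Exactly one of these points is non-CM, and it has $j$-invariant $j_0$.*

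**Proposition 3.9.** *If the mod $3$ image is $Q_8$, then $G$ is conjugate to $H(1,1,1)$, $H(1,1,2)$, $H(1,2,2)$ or $H(1,2,3)$. In the last case $j(E)\in\{j_0,\bar j_0\}$.*

*Proof.* The group $Q_8$ acts on $\mathbf i,\mathbf j,\mathbf k$ by three distinct nontrivial signs. So each space $W_n$ attached to $S\cap\Gamma_1$ is spanned by a subset of $\{\mathbf i,\mathbf j,\mathbf k\}$. Let $n_1,n_2,n_3$ be the levels at which these three vectors first appear. By (2.1), each $n_i$ is at most the sum of the other two.

By coprime action, the three vectors lift to elements of $S$ lying in $\mathbf Z_3[\mathbf i]$, $\mathbf Z_3[\mathbf j]$ and $\mathbf Z_3[\mathbf k]$. These lifts generate $S\cap\Gamma_1$, so $S=H(n_1,n_2,n_3)\cap\mathrm{SL}_2(\mathbf Z_3)$. This group has no quotient of order $3$, and Lemma 2.3 gives $G=H(n_1,n_2,n_3)$.

The same reasoning applies to the group $H$ of Theorem 3.8, which we may take to contain $H(1,3,3)$. Its mod $3$ image is $Q_8$, since $H(1,3,3)\cap\mathcal G$ is not stable under a subgroup surjecting onto $\mathrm{SL}_2(\mathbf F_3)$. So $H$ is conjugate to $H(1,2,3)$.

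Arrange that $n_1\le n_2\le n_3$. The triple $(2,2,2)$ is excluded by Proposition 3.6(a), because $j(E)$ is a cube. This settles the case $n_3\le2$.

If $n_3\geq3$, then $n_2\ge2$, so $G\subseteq H(1,2,3)$ and $j(E)\in\{j_0,\bar j_0\}$. The $F$-points of the $\mathbf Q$-scheme $X_H$ above $j(E)$ correspond to the cosets in $\mathrm{GL}_2(\mathbf Z_3)/H$ fixed by $G$. Since $j_0\ne\bar j_0$, Theorem 3.8 shows that there is only one such coset. So $G$ lies in neither $H(2,1,3)$ nor $H(1,3,2)$. This gives $n_1=1$ and $n_2=2$, and then $n_3=3$. ∎

### 3.7. Mod $3$ image cyclic of order $4$

We may assume that $G=\langle\mathbf i\rangle P$ with $P\subseteq\mathcal G$. Then
$$W_1=W^+\oplus W^-,\qquad W^+\subseteq\langle1,\mathbf i\rangle,\quad W^-\subseteq\langle\mathbf j,\mathbf k\rangle.$$
Since $\det P=U$, the space $W^+$ is $\langle1,\mathbf i\rangle$, $\langle1\rangle$ or $\langle1\pm\mathbf i\rangle$.

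The curve $X_{\langle\mathbf i\rangle\mathcal G}$ is the base change of $X_{\mathrm s}^+(3)$. By [Zyw15, Theorem 1.2] it has a coordinate $x$ with
$$j=\gamma^3,\qquad\gamma=\frac{3(x+1)(x-3)}{x}.$$
It is the double cover $w^2=(\gamma-12\zeta)(\gamma-12\zeta^2)$ of the $\gamma$-line. The simple zeros of $j-1728$ on it are $x=3\pm2\sqrt3$. Lemma 2.1, with $t=1/(3x)$, gives $\mathcal K(\langle\mathbf i\rangle\mathcal G)=\langle\zeta,3x\rangle$. So $W^+$ is a line if and only if $3x\sim1$ at $E$.

We will identify two cubic covers by their branching. A degree $3$ cover of $\mathbf P^1$ that is totally ramified over $\infty$, simply branched over two given points and unramified elsewhere is geometrically unique and has no automorphisms. It therefore has a unique model over $F$. We also note that the nonzero nilpotent elements of $\mathfrak{sl}_2(\mathbf F_3)$ are $\pm\mathbf i\pm\mathbf j\pm\mathbf k$. These describe the inertia at the cusps.

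**Lemma 3.10.** *The space $W^-$ is contained in neither $\langle\mathbf j\rangle$ nor $\langle\mathbf k\rangle$.*

*Proof.* Otherwise, after conjugation by $\mathcal N$, the group $G$ lies in the intersection of $H(1,1,2)$ with $\langle\mathbf i\rangle\mathcal G$ or $\langle\mathbf j\rangle\mathcal G$.

The cover $X_{H(1,1,2)}\to X_{H(1,1,1)}$ has monodromy $S_3$ and quadratic resolvent $X_{\langle\mathbf k\rangle\mathcal G}$. It is totally ramified at the cusp. Choose the cube root $\gamma$ of $j$ so that the resolvent is branched at $12\zeta$ and $12\zeta^2$. The cover is then $\gamma=t^3+9t-6$, because
$$t^3+9t-6-12\zeta^{\pm1}=(t\mp\lambda)^2(t\pm2\lambda).$$
The other two double covers of the $\gamma$-line are $w^2=(\gamma-12)(\gamma-12\zeta^{\pm1})$. So $E$ gives an $F$-point on
$$w^2=(t^3+9t-18)(t+2\lambda)$$
or on its Galois conjugate.

Substituting $t=-2\lambda+1/X$ gives $(wX^2)^2=(1-3\lambda X)^2-12\zeta^2\lambda X^3$. With $X'=\lambda\zeta^2X$, this becomes
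$$(\zeta^2wX^2)^2=4X'^3+(3X'-\zeta^2)^2,$$
which is $\bar E_*$. By Lemma 3.5 there are exactly three $F$-points. They are the two cusps above $t=\infty$ and the point $t=-2\lambda$, where $j=1728$. None of them is a non-CM point, a contradiction. ∎

Thus $W^-$ is $\langle\mathbf j,\mathbf k\rangle$ or $\langle\mathbf j\pm\mathbf k\rangle$. Conjugation by $\mathbf j$ and by $1+\mathbf i$ allows us to choose the signs in $W^+$ and $W^-$ independently.

If $W^+$ or $W^-$ has dimension $2$, then $W_2=M_2(\mathbf F_3)$ by (2.1). In that case $G$ is one of the four groups of index $6$ or $18$ in Table 2. It remains to consider the case where both spaces are lines.

**Lemma 3.11.** *If $W^+$ and $W^-$ are both lines, then $j(E)\in\{j_1,\bar j_1\}$. Conversely, for these $j$-invariants $G$ is conjugate to $\langle\mathbf i\rangle\mathcal G(1+\mathbf i,\mathbf j+\mathbf k)$.*

*Proof.* The curve of $\langle\mathbf i\rangle\mathcal G(1,\mathbf i,\mathbf j\pm\mathbf k)$ is a cubic cover of the $x$-line, with monodromy $S_3$ and resolvent $X_{\mathcal G}$. It is simply branched at $x=3\pm2\sqrt3$. The space $\langle\mathbf i,\mathbf j\pm\mathbf k\rangle$ contains two of the four nilpotent lines, and $\mathbf i$ exchanges these two. So the cover is unramified over one cusp and totally ramified over the other. Conjugation by $\mathbf j$ exchanges the cusps, so we may assume that the ramified one is $x=\infty$. The cover is then
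$$3x=t^3-9t+9.$$

With $p=1-\zeta^2$, we have the identity
$$\zeta^2(t-p)^3+\zeta(t-\bar p)^3+(t^3-9t+9)=0.$$
Suppose that $3x\sim1$ and $t\ne p,\bar p$. Then Lemma 2.2 gives $(t-p)^3=(t-\bar p)^3$, so $t\in\{1,2\}$. These points have the CM invariants $j=-32768$ and $j=8000$. Hence $t\in\{p,\bar p\}$. At $t=p$ we have $3x=3\zeta\lambda\sim1$ and $j=j_1$. This proves the first assertion.

For the converse we may take $j(E)=j_1=27(1-18\zeta)$. By the above, $G$ lies in a group $\langle\mathbf i\rangle\mathcal G(X^+,\mathbf j\pm\mathbf k)$ with $X^+\in\{1,1\pm\mathbf i\}$.

We have $j_1\equiv1$ modulo the primes $2$ and $\lambda-2$, of norms $4$ and $7$. The curves $y^2+xy=x^3+1$ over $\mathbf F_4$ and $y^2=x^3+x+1$ over $\mathbf F_7$ have $j=1$, and their traces are $-3$ and $3$. At each of the two primes a quadratic twist of $E$ has good reduction. So $\pm G$ contains elements of trace $3$ with determinants $4$ and $7$. In particular, the mod $3$ image has order $4$, so $-1\in G$, and both elements lie in $\pm\mathbf iP$.

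Let $C=C_P(\mathbf i)\subseteq1+3\mathbf Z_3[\mathbf i]$. Up to sign and conjugacy, our two elements lie in $\mathbf iC$. Their traces are not divisible by $9$, so $W^+\ne\langle1\rangle$. By Lemma 3.10 we have $W^-\neq0$. So we may take $W_1=\langle1+\mathbf i,\mathbf j+\mathbf k\rangle$. By (2.1), $W_2$ contains $1+\mathbf i$, $\mathbf j$ and $\mathbf k$. It remains to show that $\mathbf i\in W_2$.

Suppose not. Then $C\bmod27$ is cyclic, generated by an element $-2z$ of determinant $4$. Here $z=z_0+z_1\mathbf i$ has norm $1$ and $3\mid z_1$. The $\mathbf i$-coordinate of $z^n$ is congruent to $nz_1$ modulo $27$. So every $g\in\mathbf iC$ satisfies
$$\frac{(\operatorname{tr}g)^2}{\det g}\equiv4\,\ell(g)^2z_1^2\bmod81.$$
Both of our elements have $\ell\equiv\pm1\bmod9$. This gives $9/4\equiv9/7\bmod81$, which is false. ∎

### 3.8. Finishing the proofs of Theorems 1.1, 1.2 and 1.3

If the mod $3$ image is irreducible, then $-1\in G$, and $G$ is in Table 2 by §§3.6–3.7. Otherwise a quadratic twist of $E$ has image $G'$ in Table 1, by Proposition 3.1. Since $G'$ is pro-$3$, the image of $E$ is $G'$ or $\pm G'$, and both are realised by twists. This gives $2\cdot18+12=48$ groups.

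*The groups are pairwise non-conjugate.* Those in Table 2 are separated by their mod $3$ image, their index, whether they contain $U$, and the dimension of $W^+$.

In Table 1, the groups inside $\mathcal G$ are separated by their index and whether they contain $U$. Every other group fixes a unique line modulo $3$, so a conjugating matrix must be upper triangular modulo $3$. Such a matrix preserves $\ell$ and multiplies $(b,c)$ by a common sign modulo $3$. On $\mathcal I^-$ and on $\{c\equiv0\}$, it replaces $\eta$ by $\eta+nb$ for some $n$. This separates all the remaining groups, except for the two of level $27$ and index $36$. Exactly one of those contains $U$.

*The exceptional groups.* Proposition 3.1 and Lemma 3.11 give the last two rows of Theorem 1.2. The group $H(1,2,3)$ can occur only for $j_0$ and $\bar j_0$, by Proposition 3.9. Conversely, for these two values $[D:\pm G]$ is divisible by $81$, by Theorem 3.8. The only such group in the tables is $H(1,2,3)$.

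*The other groups.* For each remaining group $G'$ in the tables, $X_{G'}\cong\mathbf P^1_F$. For $H(1,2,2)$ this holds because $X_{\mathrm{ns}}^+(9)\cong\mathbf P^1_{\mathbf Q}$ [SZ17]. The curves with $c\equiv0$ are isomorphic, through the $3$-isogeny, to curves with $b\equiv0$. Every other curve was either parametrised above or is a cyclic cubic cover of $\mathbf P^1_F$ branched at two $F$-points.

The Frattini subgroup of $\pm G'$ is open. So Hilbert's irreducibility theorem gives infinitely many $j\in F$ for which $\pm G=\pm G'$; see [Ser97, §10.6]. This proves Theorems 1.1 and 1.2.

Finally, let $G'$ be a group as in Theorem 1.3. Suppose that a non-cuspidal, non-CM point of $X_{G'}(F)$ has $j$-invariant outside the six exceptional values. Let $G$ be the image of a corresponding elliptic curve. Then $X_G$ has genus $0$, and it covers $X_{G'}$. This is impossible when $X_{G'}$ has positive genus, which proves Theorem 1.3. ∎
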